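\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Shat}{\widehat{S}}
\newcommand{\Df}{\mathsf{D}^{\mathrm f}}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\Sh}{\mathsf{\Sigma}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\p}{p}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\ac}{\textsc{(ac)}}
\newcommand{\uac}{\textsc{(uac)}}
\newcommand{\acuac}{\textsc{(ac/uac)}}
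\newcommand{\dac}{\textsc{(dac)}}
\newcommand{\udac}{\textsc{(udac)}}
\newcommand{\dacudac}{\textsc{(dac/udac)}}

\begin{document}

\title[Vanishing of cohomology beyond Cohen--Macaulay rings]
{Vanishing of cohomology\\ beyond Cohen--Macaulay rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{AC ring, Auslander's condition, Artin approximation,
  Koszul complex, c.i.~local homomorphism}
\subjclass[2020]{13D07, 13B40, 13D09}

\begin{abstract}
  Christensen and Holm proved that Auslander's condition on vanishing
  of cohomology passes from a Cohen--Macaulay local ring to its
  completion. We prove the same for every excellent henselian local
  ring. The key is a finite determinacy theorem: over any local ring,
  the last non-vanishing Ext of two modules is located by a fixed
  number of steps of their free resolutions, read modulo a fixed power
  of the maximal ideal. We also prove ascent along complete
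  intersection homomorphisms in every characteristic, allowing
  arbitrary extensions of an uncountable algebraically closed residue
  field. This last result holds for all local rings when the condition
  is imposed on complexes, and in its original form for
  Cohen--Macaulay rings.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Suppose that the modules $\Ext^n_R(M,N)$ are zero for all large $n$. Can
one tell from $M$ alone where the vanishing starts? Auslander expected a
positive answer for Artin algebras. For a noetherian ring $R$, his
condition and its uniform version read as follows, with all modules
finitely generated.

\begin{quote}\small
  \ac\ Each $R$-module $M$ has an \emph{Auslander bound}: an integer
  $b\ge 0$ such that $\Ext^n_R(M,N)=0$ holds for all $n>b$ whenever it
  holds for all $n\gg 0$.

  \smallskip\noindent
  \uac\ Some integer is an Auslander bound for all $R$-modules.
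\end{quote}

\noindent
Jorgensen and \c{S}ega \cite{JS} found commutative artinian rings that
violate \ac. The rings that do satisfy it are well behaved \cite{CH1,HJ}.
For instance, they satisfy the Auslander--Reiten conjecture, to which a
counterexample among Artin algebras has recently been given \cite{OAI}.
One therefore wants to know which operations preserve the condition.

Christensen and Holm \cite{CH2} showed that, among Cohen--Macaulay local
rings, \ac\ and \uac\ pass to completions. They also showed that the
conditions ascend along complete intersection (c.i.)\ homomorphisms of
algebras over a common residue field. Nasseh and Yoshino \cite{NY}
studied extensions of the ground field. Localization is now known not to
preserve the conditions, even for Gorenstein rings \cite{LN,NSTV}.

The proof for completions in \cite{CH2} goes through an artinian
reduction and maximal Cohen--Macaulay approximations, and neither is
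available over a general local ring. In this paper we use a truncation of
the Koszul complex in place of the artinian reduction.

\begin{center}
  $*\:*\:*$
\end{center}

In the sequel, $(R,\m,k)$ and $(S,\n,\ell)$ are commutative noetherian
local rings, modules are finitely generated, and $\Rhat$ is the completion
of $R$. A statement about \acuac\ is to be read once for each condition.

The main result is Theorem~\ref{thm:completion}: \emph{an excellent
henselian local ring satisfies \acuac\ if and only if its completion
does.} Nothing is assumed about depth, and the least uniform bound is the
same for the two rings. The proof has two steps. In
Section~\ref{sec:close} we show that the top non-vanishing degree of
$\Ext_R(M,N)$ depends only on a finite jet of the resolutions of $M$ and
$N$, whose order depends on $R$ alone. In Section~\ref{sec:completion}
such jets are descended from $\Rhat$ to $R$ by Artin approximation.

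The closest earlier work is that of Christensen and Sather-Wagstaff
\cite{CSW}, who combined Koszul complexes with Artin approximation to
descend complexes from $\Rhat$ to $R$. For \ac\ it is essential that a
module descend to a module. That is arranged here by way of Eisenbud's
theorem on adic approximation of complexes \cite{Eis}.

Section~\ref{sec:field} deals with extensions of the residue field. In
Section~\ref{sec:homos} we consider Auslander's condition for complexes,
which is equivalent to the original one over Cohen--Macaulay rings, and
prove transfer theorems for it over arbitrary local rings. As a
consequence, the ascent theorem of \cite{CH2} holds in mixed
characteristic, and it holds for \emph{every} c.i.\ homomorphism if $k$ is
uncountable and algebraically closed.

These results fall short of a complete answer to the completion problem.
For a ring that is neither Cohen--Macaulay nor excellent henselian, we
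obtain Auslander bounds only for the $\Rhat$-modules $M$ with
$\Ext^n_{\Rhat}(M,\Rhat)=0$ for $n\gg0$; see
Proposition~\ref{prp:general}.

\section{Close modules}
\label{sec:close}

Write $\Df(R)$ for the derived category of $R$-complexes with finitely
generated total cohomology, and $\Sh$ for its suspension. Upper and lower
indices are related by $X^n=X_{-n}$. The numbers $\sup X$ and $\inf X$ are
the supremum and infimum of the set $\{n\mid \HH^n(X)\ne0\}$. For $M$ and
$N$ in $\Df(R)$ put
\[
  \p_R(M,N)=\sup\RHom_R(M,N).
\]
Thus $b\ge0$ is an Auslander bound for a module $M$ precisely when no
module $N$ satisfies $b<\p_R(M,N)<\infty$. A flat local homomorphism
$R\to S$ is faithfully flat, so it yields
\begin{equation}
  \label{eq:flat}
  \p_S(S\otimes_RM,S\otimes_RN)=\p_R(M,N).
\end{equation}
In particular, \acuac\ descends along such a map, and so does every
uniform bound.

Let $e$ be the embedding dimension of $R$, and let $K$ be the Koszul
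complex on a minimal generating set of $\m$.

\begin{lem}
  \label{lem:sup}
  If every cohomology module of an $R$-complex $X$ is finitely generated,
  then $\sup(K\otimes_RX)=\sup X$ holds. Hence, for $M$ and $N$ in
  $\Df(R)$ one has
  \[
    \p_R(M,K\otimes_RN)=\p_R(M,N)\quad\text{and}\quad
    \p_R(K\otimes_RM,N)=\p_R(M,N)+e.
  \]
\end{lem}

\begin{proof}
  For the Koszul complex $K(x)$ on one element $x\in\m$ there are exact
  sequences
  \[
    0\to \HH^n(X)/x\HH^n(X)\to \HH^n(K(x)\otimes_RX)\to
    (0:_{\HH^{n+1}(X)}x)\to0 .
  \]
  If $\HH^n(X)$ is non-zero, then so is the middle term, by Nakayama's
  lemma. If the middle term is non-zero, then so is $\HH^n(X)$ or
  $\HH^{n+1}(X)$. The two suprema therefore agree, whether finite or not,
  and iteration gives the first claim. The others follow because $K$ is a
  bounded complex of finite free modules with
  $\Hom_R(K,R)\cong\Sh^{-e}K$.
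\end{proof}

By a result of Serre, see \cite[lem.~4.1.6]{Avr}, the subcomplex
\[
  J\;=\;0\to\m^{t-e}K_e\to\cdots\to\m^{t-1}K_1\to\m^tK_0\to0
\]
of $K$ is exact for all large $t$. Fix such an integer $t>e$. Since $J$ is
a DG ideal, $A=K/J$ is a DG $R$-algebra. The map $K\to A$ is a
quasi-isomorphism, and one has $\m^tA=0$. By flatness the same integer $t$
works for $\Rhat$, and we use it for both rings.

\begin{dfn}
  Two $R$-modules $M$ and $M'$ are \emph{close} if they have resolutions
  $F$ and $F'$ by finite free modules for which there is an isomorphism of
  complexes
  \[
    F_{\le e+1}\otimes_RR/\m^t\;\cong\;F'_{\le e+1}\otimes_RR/\m^t .
  \]
\end{dfn}

\begin{lem}
  \label{lem:close}
  If $M$, $M'$, $F$, and $F'$ are as in the definition, then the DG
  $A$-modules $A\otimes_RF$ and $A\otimes_RF'$ are homotopy equivalent.
\end{lem}

\begin{proof}
  In a DG $A$-module $X$, the elements of homological degree greater than
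  $e$ and the boundaries of degree $e$ form a DG submodule, because $A$ is
  concentrated in non-negative degrees. Denote the quotient by $\tau X$.
  The quasi-isomorphisms
  \[
    A\otimes_RF\longleftarrow K\otimes_RF\longrightarrow K\otimes_RM
  \]
  show that $A\otimes_RF$ has no homology above degree $e$. Hence the map
  $A\otimes_RF\to\tau(A\otimes_RF)$ is a quasi-isomorphism, and likewise
  for $F'$.

  The DG submodule $A\otimes_RF_{\le e+1}$ agrees with $A\otimes_RF$ in
  degrees at most $e+1$. As $\m^t$ annihilates $A$, this submodule depends
  only on $F_{\le e+1}\otimes_RR/\m^t$. Thus there are isomorphisms of DG
  $A$-modules
  \[
    \tau(A\otimes_RF)\cong\tau(A\otimes_RF_{\le e+1})
    \cong\tau(A\otimes_RF'_{\le e+1})\cong\tau(A\otimes_RF').
  \]
  So $A\otimes_RF$ and $A\otimes_RF'$ are isomorphic in the derived
  category of $A$. Both are semi-free, and hence they are homotopy
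  equivalent; see \cite[sec.~1.3]{Avr}.
\end{proof}

\begin{thm}
  \label{thm:close}
  If $M$ is close to $M'$ and $N$ is close to $N'$, then one has
  \[
    \p_R(M,N)=\p_R(M',N').
  \]
  Moreover, close modules have the same Betti numbers and the same Bass
  numbers in all degrees.
\end{thm}

\begin{proof}
  Let $F$ and $G$ be resolutions of $M$ and $N$ by finite free modules.
  The functor $\Hom_R(F,-\otimes_RG)$ preserves quasi-isomorphisms, which
  explains the middle step in
  \begin{align*}
    K\otimes_R\Hom_R(F,G)&\cong\Hom_R(F,K\otimes_RG)\\
    &\simeq\Hom_R(F,A\otimes_RG)\cong\Hom_A(A\otimes_RF,A\otimes_RG).
  \end{align*}
  By Lemma~\ref{lem:close}, the homotopy type of the last complex is
  unchanged when $M$ and $N$ are replaced by close modules. Thus there is
  an isomorphism of graded $R$-modules
  \[
    \HH(K\otimes_R\RHom_R(M,N))\cong\HH(K\otimes_R\RHom_R(M',N')),
  \]
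  and the first assertion follows from Lemma~\ref{lem:sup}.

  If $M$ or $N$ is $k$, then $\RHom_R(M,N)$ is represented by a complex of
  $k$-vector spaces. The Hilbert series of the left-hand side is then
  \[
    (1+z^{-1})^e\sum_{n\ge0}\operatorname{rank}_k\Ext^n_R(M,N)\,z^n .
  \]
  Taking $N=N'=k$ gives the claim about Betti numbers, and taking $M=M'=k$
  gives the one about Bass numbers.
\end{proof}

An artinian ring with finite residue field has only finitely many modules
of each length. The theorem makes this kind of counting available in every
dimension.

\begin{cor}
  Assume that $k$ is finite.
  \begin{enumerate}
  \item[(a)] For each integer $\beta$, the function $\p_R$ takes only
    finitely many values on pairs of modules whose Betti numbers in
    degrees $0,\dots,e+1$ are at most $\beta$.
  \item[(b)] Every module with bounded Betti numbers has an Auslander
    bound.
  \end{enumerate}
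\end{cor}

\begin{proof}
  The ring $R/\m^t$ is finite. Up to isomorphism, it has only finitely many
  complexes of free modules of rank at most $\beta$ concentrated in degrees
  $0,\dots,e+1$. Now (a) follows from Theorem~\ref{thm:close}.

  For the same reason, a module $M$ with bounded Betti numbers has syzygies
  $M_a$ and $M_b$, with $a<b$, that are close. If $n=\p_R(M,N)$ were finite
  and greater than $b$, then one would have
  $n-a=\p_R(M_a,N)=\p_R(M_b,N)=n-b$, which is absurd.
\end{proof}

Some hypothesis on $k$ is needed in (b), as the module without an Auslander
bound in \cite{JS} has constant Betti numbers.

\section{Completion}
\label{sec:completion}

The ring $R$ has the \emph{approximation property} if every solution in
$\Rhat$ of a finite system of polynomial equations over $R$ is congruent,
modulo any prescribed power of $\m\Rhat$, to a solution in $R$. Every
excellent henselian local ring has this property, by Popescu \cite{Pop}.

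The next lemma is a special case of a theorem of Eisenbud \cite{Eis}. The
proof is short, so we include it.

\begin{lem}
  \label{lem:exact}
  Let $F_2\xrightarrow{\alpha}F_1\xrightarrow{\beta}F_0$ be an exact
  sequence of finite free $R$-modules. There is an integer $u$ such that
  every complex $F_2\xrightarrow{\alpha'}F_1\xrightarrow{\beta'}F_0$ with
  $\alpha'\equiv\alpha$ and $\beta'\equiv\beta$ modulo $\m^u$ is exact.
\end{lem}

\begin{proof}
  Set $\m^n=R$ for $n\le0$. The Artin--Rees lemma provides $c\ge0$ with
  \[
    \Img\alpha\cap\m^{n+c}F_1\subseteq\alpha(\m^nF_2)\quad\text{and}\quad
    \Img\beta\cap\m^{n+c}F_0\subseteq\beta(\m^nF_1)
  \]
  for all integers $n$. Take $u=c+1$.

  Let $z$ be in $\Ker\beta'\cap\m^nF_1$ for some $n\ge0$. The element
  $\beta(z)=(\beta-\beta')(z)$ lies in $\m^{n+1+c}F_0$, so it equals
  $\beta(z_1)$ for some $z_1\in\m^{n+1}F_1$. Then $z-z_1$ belongs to
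  $\Img\alpha\cap\m^nF_1$, so it equals $\alpha(y)$ for some
  $y\in\m^{n-c}F_2$. Now one has
  \[
    z-\alpha'(y)=z_1+(\alpha-\alpha')(y)\in\Ker\beta'\cap\m^{n+1}F_1 .
  \]
  By induction, $\Ker\beta'$ is contained in $\Img\alpha'+\m^nF_1$ for
  every $n$, and Krull's intersection theorem gives
  $\Ker\beta'=\Img\alpha'$.
\end{proof}

\begin{prp}
  \label{prp:approx}
  Assume that $R$ has the approximation property. For every $\Rhat$-module
  $M$ there is an $R$-module $M'$ such that $\Rhat\otimes_RM'$ is close to
  $M$.
\end{prp}

\begin{proof}
  Let $F$ be a resolution of $M$ by finite free $\Rhat$-modules, with
  differentials given by matrices $\partial_i$. Choose $u\ge t$ so large
  that Lemma~\ref{lem:exact} applies to $F_{i+1}\to F_i\to F_{i-1}$ for
  each $i$ with $1\le i\le e$. The entries of
  $\partial_1,\dots,\partial_{e+1}$ solve the finite system of polynomial
  equations
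  \[
    X_iX_{i+1}=0\qquad(1\le i\le e),
  \]
  where $X_i$ is a matrix of indeterminates of the same size as
  $\partial_i$. Pick a solution $\partial'_1,\dots,\partial'_{e+1}$ in $R$
  with $\partial'_i\equiv\partial_i$ modulo $\m^u\Rhat$. It defines a complex
  \[
    F'_{e+1}\longrightarrow F'_e\longrightarrow\cdots\longrightarrow F'_0
  \]
  of finite free $R$-modules. Its completion is exact in degrees
  $1,\dots,e$ by the choice of $u$, and by faithful flatness so is the
  complex itself. It therefore extends to a free resolution $F'$ of
  $M'=\Coker\partial'_1$. As $u\ge t$, the complexes $F_{\le e+1}$ and
  $\Rhat\otimes_RF'_{\le e+1}$ agree modulo $\m^t\Rhat$.
\end{proof}

The module $M'$ is chosen once, without reference to a second module. This
is what allows us to treat the non-uniform condition \ac.

\begin{thm}
  \label{thm:completion}
  Let $R$ be a local ring with the approximation property, for example an
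  excellent henselian local ring. To each $\Rhat$-module $M$ one can assign
  an $R$-module $M'$, with the same Betti and Bass numbers, so that
  \[
    \p_{\Rhat}(M,N)=\p_R(M',N')
  \]
  holds for all $\Rhat$-modules $M$ and $N$. Consequently, $R$ satisfies
  \acuac\ if and only if $\Rhat$ does, and the two rings have the same
  uniform Auslander bounds.
\end{thm}

\begin{proof}
  Choose $M'$ as in Proposition~\ref{prp:approx}. Theorem~\ref{thm:close},
  applied over $\Rhat$, and \eqref{eq:flat} give
  \[
    \p_{\Rhat}(M,N)=\p_{\Rhat}(\Rhat\otimes_RM',\Rhat\otimes_RN')
    =\p_R(M',N').
  \]
  The claim about Betti and Bass numbers also follows from
  Theorem~\ref{thm:close}, since completion preserves them. The display
  shows that an Auslander bound for $M'$ is one for $M$. Thus \ac, \uac, and
  every uniform bound pass from $R$ to $\Rhat$. They pass in the other
  direction by \eqref{eq:flat}.
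\end{proof}

The henselization of an excellent local ring is excellent and has the same
completion. Hence one gets:

\begin{cor}
  If $R$ is excellent, then $\Rhat$ satisfies \acuac\ if and only if the
  henselization of $R$ does. \qed
\end{cor}

For an arbitrary local ring we have the following partial result. It covers
all $\Rhat$-modules of finite G-dimension. Here and in
Section~\ref{sec:homos} we use that, for $X$ in $\Df(\Rhat)$, the complex
$K\otimes_RX$ has cohomology of finite length. Viewed over $R$ it therefore
belongs to $\Df(R)$, and in $\Df(\Rhat)$ there is an isomorphism
\begin{equation}
  \label{eq:extended}
  \Rhat\otimes_R(K\otimes_RX)\simeq K\otimes_RX .
\end{equation}

\begin{prp}
  \label{prp:general}
  If $R$ satisfies \ac, then every $\Rhat$-module $M$ with
  $\p_{\Rhat}(M,\Rhat)<\infty$ has an Auslander bound. A uniform bound for
  $R$ is an Auslander bound for every such $M$.
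\end{prp}

\begin{proof}
  Given an $\Rhat$-module $L$, resolve $K\otimes_RL$ over $R$ by a complex
  $P$ of finite free modules with $P_i=0$ for $i<0$, and set
  $L^\natural=\Coker(P_{e+1}\to P_e)$. By \eqref{eq:extended} there is a
  triangle
  \begin{equation}
    \label{eq:tri}
    \Rhat\otimes_RP_{<e}\longrightarrow K\otimes_RL\longrightarrow
    \Sh^e(\Rhat\otimes_RL^\natural)\longrightarrow .
  \end{equation}
  Let $N$ be an $\Rhat$-module. For $L=M$ the triangle yields
  \[
    \Ext^i_{\Rhat}(\Rhat\otimes_RM^\natural,N)\cong
    \HH^{i+e}\RHom_{\Rhat}(K\otimes_RM,N)\quad\text{for } i\ge1 .
  \]
  By Lemma~\ref{lem:sup}, the numbers $\p_{\Rhat}(M,N)$ and
  $\p_{\Rhat}(\Rhat\otimes_RM^\natural,N)$ are equal as soon as one of them
  is positive. We may thus assume that $M=\Rhat\otimes_RM_0$ for an
  $R$-module $M_0$.

  Let $b$ be an Auslander bound for $M_0$. The number
  $\p_{\Rhat}(M,\Rhat)=\p_R(M_0,R)$ is less than $\infty$, hence at most
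  $b$. The triangle \eqref{eq:tri} for $L=N$ now gives
  \[
    \HH^n\RHom_{\Rhat}(M,K\otimes_RN)\cong
    \Ext^{n+e}_{\Rhat}(M,\Rhat\otimes_RN^\natural)\quad\text{for } n>b .
  \]
  If one had $b<\p_{\Rhat}(M,N)<\infty$, then Lemma~\ref{lem:sup} and
  \eqref{eq:flat} would give $\p_R(M_0,N^\natural)=\p_{\Rhat}(M,N)+e$,
  contrary to the choice of $b$.
\end{proof}

\section{Extension of the residue field}
\label{sec:field}

Failure of \ac\ or \uac\ is witnessed by countably many modules. The
familiar device of embedding a countable field of definition into a large
algebraically closed field moves all of them at once.

\begin{prp}
  \label{prp:field}
  Assume that $R$ is complete and that $k$ is uncountable and algebraically
  closed. Let $R\to S$ be a flat local homomorphism with $\m S=\n$. For
  every countable family $(M_j)$ in $\Df(S)$ there is a family $(M'_j)$ in
  $\Df(R)$ such that $M_j$ and $M_j'$ have non-zero cohomology in the same
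  degrees, and
  \[
    \p_R(M'_i,M'_j)=\p_S(M_i,M_j)\quad\text{for all $i$ and $j$.}
  \]
\end{prp}

\begin{proof}
  By \cite[$0_{\mathrm{III}}$.10.3.1]{EGA} there is a flat local
  homomorphism from $S$ to a complete local ring $S'$ such that $S'/\n S'$
  is an algebraically closed field. In view of \eqref{eq:flat}, we may
  replace $S$ by $S'$.

  For a perfect field $\kappa$, let $W(\kappa)$ be $\kappa$ in
  characteristic $0$, and the ring of Witt vectors over $\kappa$ in positive
  characteristic. There are local homomorphisms $W(k)\to R$ and
  $W(\ell)\to S$ that induce the identity on residue fields and are
  compatible with $R\to S$. In positive residue characteristic this follows
  from the universal property of Witt vectors. In residue characteristic
  $0$, choose a coefficient field of $R$ and enlarge its image to a maximal
  subfield of $S$, which is a coefficient field.

  Sending indeterminates $X=X_1,\dots,X_e$ to generators of $\m$, write
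  $R=W(k)[[X]]/I$. As $S$ is complete and $\m S=\n$, the induced map
  \[
    W(\ell)[[X]]/I\,W(\ell)[[X]]\longrightarrow S
  \]
  is surjective, and it is bijective modulo $\m$. Since $S$ is flat over
  $R$, the kernel $\mathfrak a$ satisfies $\mathfrak a=\m\mathfrak a$. So the
  map is an isomorphism.

  A power series has countably many coefficients, and a Witt vector has
  countably many components. Hence $I$ is generated by finitely many
  elements $f_1,\dots,f_r$ of $W(k_0)[[X]]$, for some countable perfect
  subfield $k_0$ of $k$. For a perfect extension $\kappa$ of $k_0$ put
  \[
    R_\kappa=W(\kappa)[[X]]/(f_1,\dots,f_r),
  \]
  so that $R_k=R$ and $R_\ell=S$. A $k_0$-embedding $\kappa\to\kappa'$
  induces a map $W(\kappa)[[X]]\to W(\kappa')[[X]]$ of regular local rings.
  It takes a regular system of parameters to another one, so it is flat.
  Thus $R_\kappa\to R_{\kappa'}$ is faithfully flat, and in particular
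  injective.

  Each $M_j$ is isomorphic to a complex
  \[
    0\to\Coker\partial_{a+1}\to F_{a-1}\to\cdots\to F_c\to0,
  \]
  where $F_{a+1}\to\cdots\to F_c$ is a complex of finite free $S$-modules.
  The entries of all the matrices involved, for all $j$, lie in
  $R_{\ell_0}$ for some countable perfect field $\ell_0$ with
  $k_0\subseteq\ell_0\subseteq\ell$. The same matrices define objects
  $M_j^0$ of $\Df(R_{\ell_0})$ with $S\otimes_{R_{\ell_0}}M^0_j\simeq M_j$.

  The field $k$ is algebraically closed and has uncountable transcendence
  degree over $k_0$, so there is a $k_0$-embedding $\ell_0\to k$. Use it to
  define $M'_j=R\otimes_{R_{\ell_0}}M_j^0$. Both $R$ and $S$ are faithfully
  flat over $R_{\ell_0}$, and the assertions follow from \eqref{eq:flat}.
\end{proof}

\begin{thm}
  Assume that $R$ has the approximation property and that $k$ is
  uncountable and algebraically closed. Let $R\to S$ be a flat local
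  homomorphism with $\m S=\n$. Then $R$ satisfies \acuac\ if and only if $S$
  does.
\end{thm}

\begin{proof}
  The ``if'' part follows from \eqref{eq:flat}. Assume that $R$ satisfies
  \acuac. By Theorem~\ref{thm:completion} so does $\Rhat$, and by
  \eqref{eq:flat} it is enough to treat $\Shat$.
  Proposition~\ref{prp:field} applies to $\Rhat\to\Shat$ and turns modules
  into modules. If some $\Shat$-module $M$ had no Auslander bound, there
  would be modules $N_j$ with $j<\p_{\Shat}(M,N_j)<\infty$ for all $j\ge0$.
  The same inequalities would hold for the $\Rhat$-modules $M'$ and $N'_j$,
  a contradiction. For \uac, apply the proposition to one pair of modules at
  a time.
\end{proof}

\section{Local homomorphisms}
\label{sec:homos}

Derived base change along a homomorphism of finite flat dimension turns
modules into complexes. We therefore consider the following conditions, in
which $M$ and $N$ range over the non-zero objects of $\Df(R)$.

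\begin{quote}\small
  \dac\ For each $M$ there is an integer $b_M$ such that $\p_R(M,N)<\infty$
  implies $\p_R(M,N)\le b_M+\sup N$.

  \smallskip\noindent
  \udac\ There is an integer $b$ such that $\p_R(M,N)<\infty$ implies
  $\p_R(M,N)\le b+\sup N-\inf M$.
\end{quote}

\noindent
Plainly \dacudac\ implies \acuac. Derived conditions of a similar kind were
studied over Cohen--Macaulay rings by Kimura, Lyle, and Soto-Levins
\cite{KLS}. The first two lemmas below adapt
\cite[lems.~2.2 and 2.1]{CH2} to complexes.

\begin{lem}
  \label{lem:descent}
  Let $R\to S$ be a local homomorphism of finite flat dimension. If $S$
  satisfies \dacudac, then so does $R$.
\end{lem}

\begin{proof}
  Let $f$ be the flat dimension, and write $M_S=S\Lt_RM$. This complex is in
  $\Df(S)$. It satisfies $\inf M_S\ge\inf M-f$ and, by Nakayama's lemma,
  $\sup M_S=\sup M$. Adjointness and tensor evaluation
  \cite[lem.~4.4]{AF} give
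  \[
    \RHom_S(M_S,N_S)\simeq S\Lt_R\RHom_R(M,N).
  \]
  If $\p_R(M,N)$ is finite, it therefore equals $\p_S(M_S,N_S)$. So one can
  take $b_M=b_{M_S}$, and a constant $b$ in \udac\ for $S$ gives the constant
  $b+f$ for $R$.
\end{proof}

\begin{lem}
  \label{lem:regular}
  Let $x\in\m$ be a regular element. Each of the conditions \ac, \uac,
  \dac, and \udac\ passes from $R$ to $S=R/(x)$.
\end{lem}

\begin{proof}
  Let $M$ and $N$ be in $\Df(S)$. View them as DG modules over the Koszul
  complex $E$ on $x$, through the quasi-isomorphism $E\to S$. The exact
  sequence $0\to\Sh M\to E\otimes_RM\to M\to0$ of DG $E$-modules gives the
  change of rings triangle
  \[
    \RHom_S(M,N)\longrightarrow\RHom_R(M,N)\longrightarrow
    \Sh^{-1}\RHom_S(M,N)\longrightarrow .
  \]
  If $\p_S(M,N)$ is finite, it follows that $\p_R(M,N)=\p_S(M,N)+1$. Thus a
  bound for $M$ over $R$ is also a bound for $M$ over $S$.
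\end{proof}

\begin{lem}
  \label{lem:dcompletion}
  If $R$ satisfies \dacudac, then so does $\Rhat$.
\end{lem}

\begin{proof}
  For $M$ and $N$ in $\Df(\Rhat)$, regard $M'=K\otimes_RM$ and
  $N'=K\otimes_RN$ as objects of $\Df(R)$. From \eqref{eq:extended},
  \eqref{eq:flat}, and Lemma~\ref{lem:sup} one gets
  \[
    \p_R(M',N')=\p_{\Rhat}(M,N)+e\quad\text{and}\quad\sup N'=\sup N .
  \]
  Moreover, $\inf M'\ge\inf M-e$ holds. So one can take $b_M=b_{M'}-e$, and a
  constant in \udac\ for $R$ works for $\Rhat$ as well.
\end{proof}

\begin{prp}
  \label{prp:cm}
  A Cohen--Macaulay local ring satisfies \dacudac\ if and only if it
  satisfies \acuac.
\end{prp}

\begin{proof}
  Assume that $R$ is Cohen--Macaulay and satisfies \acuac. Reduce modulo a
  maximal regular sequence. By Lemmas~\ref{lem:regular}
  and~\ref{lem:descent}, it suffices to treat the case where $R$ is artinian.

  Let $M$ and $N$ be non-zero objects of $\Df(R)$, suspended so that
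  $\inf M=0=\sup N$. Choose a bounded above resolution $F$ of $M$ by finite
  free modules. Choose a bounded below resolution $I$ of $N$ by finitely
  generated injective modules, which is possible as $R$ is artinian. With
  \[
    M'=\Coker(F^{-1}\to F^0)\quad\text{and}\quad N'=\Ker(I^0\to I^1)
  \]
  there are triangles $F^{\ge1}\to M\to M'\to$ and
  $N'\to N\to I^{\le-1}\to$. The complexes $\RHom_R(F^{\ge1},N)$ and
  $\RHom_R(M',I^{\le-1})$ have cohomology only in negative degrees. Hence
  \[
    \HH^n\RHom_R(M,N)\cong\Ext^n_R(M',N')\quad\text{for } n\ge1 .
  \]
  Thus, if $\p_R(M,N)$ is finite, it is at most any Auslander bound for
  $M'$. Since $M'$ depends only on $M$, this proves the claim.
\end{proof}

Following Avramov \cite{Avr99}, a local homomorphism $R\to S$ is
\emph{c.i.}\ if its composite with $S\to\Shat$ has a factorization
$R\to R'\to\Shat$ of the following kind: $R'$ is a complete local ring, the
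first map is flat and local with regular closed fiber $R'/\m R'$, and the
second map is surjective with kernel generated by a regular sequence. Such a
homomorphism has finite flat dimension. The factorization also shows that
$S$ is Cohen--Macaulay, or Gorenstein, exactly when $R$ is.

\begin{thm}
  \label{thm:ci}
  Let $R\to S$ be a c.i.\ local homomorphism. Assume that it induces an
  isomorphism of residue fields, or that $k$ is uncountable and
  algebraically closed. Then $R$ satisfies \dacudac\ if and only if $S$
  does.
\end{thm}

\begin{proof}
  The ``if'' part is a case of Lemma~\ref{lem:descent}. Assume that $R$
  satisfies \dacudac; by Lemma~\ref{lem:dcompletion} so does $\Rhat$.

  Take a factorization $R\to R'\to\Shat$ as above, and lift a regular system
  of parameters of $R'/\m R'$ to a sequence $\boldsymbol y$ in $R'$. By
  \cite[cor.~to thm.~22.5]{Mat} the sequence is $R'$-regular, and
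  $R''=R'/(\boldsymbol y)$ is flat over $R$. The ring $R''$ is complete with
  maximal ideal $\m R''$ and residue field $\ell$, and the induced map
  $\Rhat\to R''$ is flat.

  If $k\to\ell$ is an isomorphism, then $\Rhat\to R''$ is surjective as well
  as faithfully flat, so it is bijective. If $k$ is uncountable and
  algebraically closed, then Proposition~\ref{prp:field} applies to
  $\Rhat\to R''$. A failure of \dacudac\ over $R''$ would be witnessed by a
  countable family of complexes, and the proposition would reproduce it over
  $\Rhat$. In either case, $R''$ satisfies \dacudac.

  The condition now passes to $R'$ by Lemma~\ref{lem:descent}, from $R'$ to
  $\Shat$ by Lemma~\ref{lem:regular}, and from $\Shat$ to $S$ by
  Lemma~\ref{lem:descent}.
\end{proof}

Recall from \cite{HJ} that an \emph{AB ring} is a Gorenstein local ring that
satisfies \uac. Theorem~\ref{thm:ci} and Proposition~\ref{prp:cm} combine to
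give the following extension of \cite[thm.~4.3]{CH2}, in which the rings need
not contain a field.

\begin{cor}
  Let $R\to S$ be as in Theorem~\ref{thm:ci}.
  \begin{enumerate}
  \item[(a)] $R$ is Cohen--Macaulay and satisfies \acuac\ if and only if the
    same is true of $S$.
  \item[(b)] $R$ is an AB ring if and only if $S$ is an AB ring. \qed
  \end{enumerate}
\end{cor}

\end{document}
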